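\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rR}{\mathrel{\RR}}
\newcommand{\rL}{\mathrel{\LL}}
\newcommand{\rF}{\mathrel{\RR^\flat}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Dic}{\mathsf{Dic}}
\newcommand{\BT}{\mathsf{2T}}
\newcommand{\BO}{\mathsf{2O}}
\newcommand{\BI}{\mathsf{2I}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
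\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Conjugacy data for $N_\infty$ operads over every finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite group $G$, we classify $G$-$N_\infty$ operads by transfer systems satisfying one numerical identity on a canonical category of conjugacy classes. This removes the losslessness hypothesis from a theorem of Balchin--MacBrough--Ormsby. We also prove their conjecture on $\SL_2(\FF_p)$ and determine the structure of the non-solvable lossless groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $N_\infty$ operads of Blumberg--Hill~\cite{BH} govern the systems of norm maps that an equivariant ring spectrum can carry. For a finite group $G$, their homotopy category is equivalent to the poset of \emph{$G$-transfer systems}, which are certain conjugation-invariant partial orders on the subgroup lattice $\Sub(G)$~\cite{BBR,BP,GW,Rubin1,Rubin2}. When $G$ is non-Abelian this lattice can be enormous, and one would like to handle each conjugacy class of subgroups only once.

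In~\cite{BMO}, Balchin--MacBrough--Ormsby achieve this for \emph{lossless} groups, those in which any two $G$-conjugate subgroups of a subgroup $H$ are conjugate in $N_G(H)$. They prove that $N_\infty$ operads for such a group correspond to the \emph{liftable} transfer systems on the poset $\Sub(G)/G$, and that this description fails for all other groups, which they call \emph{lossy}. Their theorem is used in the computations of~\cite{BMO2,KLMSV}. For lossy groups they offer a conjecture, concerning $\SL_2(\FF_p)$ with $p\equiv\pm3 \bmod 8$.

Several other descriptions apply to all finite groups. One may use subcategories of finite $G$-sets~\cite{BH2}, or invariant weak factorization systems on the full lattice $\Sub(G)$~\cite{FOOQW,LR}. Balchin--Spitz~\cite{BS} recover the lattice of $G$-transfer systems from a relation between conjugacy classes of \emph{pairs} of subgroups. None of these reduces to transfer systems on $\Sub(G)/G$ when $G$ is lossless. Our aim is a classification which does, and which holds for every finite group.

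To see what is needed, consider Rubin's example $G=\mathfrak S_4$~\cite{Rubin2}. Let $C_2$ be generated by a double transposition. It can sit in the dihedral group $D_4$ centrally or non-centrally, and transfer systems see the difference. We therefore want two arrows $[C_2]\to[D_4]$. Both inclusions pass through the normal four-group $V$, so a few more arrows are needed before composition makes sense. The result is shown in Figure~\ref{fig:s4}. No other part of $\Sub(G)/G$ has to change.

\begin{figure}[h]
\centering
\begin{tikzcd}[column sep=large]
{[C_2]} \arrow[r,"3"] \arrow[rr,bend right=25,"2"'] & {[V]} \arrow[r,"3"] \arrow[loop above,"6"] & {[D_4]}
\end{tikzcd}
\caption{The multiple arrows needed for $\mathfrak S_4$. Each label is a number of morphisms.}\label{fig:s4}
\end{figure}

In Section~\ref{sec:category} we carry out such a repair canonically for any $G$, obtaining the \emph{conjugacy category} $\CC_G$. Its objects are the conjugacy classes of subgroups. In Section~\ref{sec:criteria} we give each morphism $\phi$ a positive weight $z(\phi)$ and show that the weights detect which transfer systems on $\CC_G$ lift. For a set $\mathcal S$ of morphisms, put $\zeta_{\mathcal S}=\sum_{\phi\in\mathcal S}z(\phi)\phi$ in the category algebra, and let $\zeta$ be the sum over all morphisms. Our main result is as follows.

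\begin{mainthm}[Corollary~\ref{cor:main}]
Let $G$ be any finite group. There are bijections between
\begin{enumerate}
\item homotopy classes of $G$-$N_\infty$ operads;
\item liftable transfer systems on $\CC_G$;
\item pairs $(\LL,\RR)$ of subcategories of $\CC_G$, each containing all isomorphisms, such that $\zeta=\zeta_\RR\,\zeta_\LL$.
\end{enumerate}
We have $\CC_G=\Sub(G)/G$ if and only if $G$ is lossless, and then $\zeta$ is the normalized table of marks of $G$.
\end{mainthm}

For lossless groups, the bijection between (1) and (2) is the main theorem of~\cite{BMO}. Part (3) gives more even in that case. It replaces a condition on intersections of conjugate subgroups with a matrix identity, and so shows that the table of marks determines the poset of $N_\infty$ operads.

The category $\CC_G$ can remain very close to a poset for large lossy groups. In Section~\ref{sec:examples} we compute it for $\SL_2(\FF_p)$ for all primes $p\ge7$. Parallel arrows occur only out of $C_4$, $Q_8$ and $Q_{16}$, and there are never more than six. We also prove~\cite[Conjecture 5.2]{BMO}.

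Finally, Section~\ref{sec:lossless} measures the strength of the hypothesis we have removed. We show that a non-solvable group is lossless if and only if it is $A_5\times O$ or $\SL_2(\FF_5)\times O$, where $O$ is lossless of order prime to $6$ and $5\nmid|O'|$. In particular, $A_5$ is the only non-Abelian simple group covered by the main theorem of~\cite{BMO}. We close with a lossless group that has a lossy normal subgroup, an example sought in~\cite[Remark 2.16]{BMO}.

\subsection*{Conventions}
\begin{itemize}
\item All groups are finite, and $G'$ is the derived subgroup of $G$.
\item We write ${}^gH=gHg^{-1}$, and $[H]$ for the conjugacy class of $H$.
\item Normalizers and centralizers without a subscript are taken in $G$.
\item The dihedral group $D_d$ has order $2d$ and the dicyclic group $\Dic_d$ has order $4d$. Thus $\Dic_2=Q_8$ and $\Dic_4=Q_{16}$.
\item The binary tetrahedral, octahedral and icosahedral groups are $\BT\cong\SL_2(\FF_3)$, $\BO$ and $\BI\cong\SL_2(\FF_5)$.
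\end{itemize}

\section{Transfer systems on arbitrary finite groups}\label{sec:category}

Here we construct $\CC_G$ and show that every $G$-transfer system descends to it with no loss of information.

\subsection{The conjugacy category}

We start with the objects to be classified.

\begin{defn}
A \emph{$G$-relation} is a conjugation-invariant relation on $\Sub(G)$ which refines inclusion. A \emph{$G$-transfer system} is a reflexive and transitive $G$-relation $\RR$ which is closed under restriction: if $K\rR H$ and $L\le H$, then $(K\cap L)\rR L$.
\end{defn}

\begin{theorem}[\cite{BBR,BH,BP,GW,Rubin1,Rubin2}]\label{thm:operads}
The homotopy category of $G$-$N_\infty$ operads is equivalent to the poset of $G$-transfer systems.
\end{theorem}

The \emph{transporter category} $\TT$ has the subgroups of $G$ as objects, and
\[
\TT(K,H)=\{g\in G\mid {}^gK\le H\}.
\]
Composition is multiplication, and an inclusion $K\le H$ is the morphism $1\colon K\to H$. In this notation, $G$ is lossless exactly when $\TT(K,H)=N(H)N(K)$ for all $K\le H$.

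A \emph{congruence} on $\TT$ is a family of equivalence relations on the sets $\TT(K,H)$ which is preserved by composition on either side. In $\TT$, and in its quotient by any congruence, a morphism $K\to H$ is invertible if and only if $|K|=|H|$.

\begin{defn}
A congruence $\sim$ on $\TT$ is \emph{lossless} if the following hold.
\begin{itemize}
\item[(L1)] If $f\sim f'\colon K\to H$, then ${}^fK$ and ${}^{f'}K$ are conjugate in $N(H)$.
\item[(L2)] If $a\colon K\to J$ and $b\colon J\to H$ are morphisms and $f\sim ba$, then $f=b'a'$ for some $a'\sim a$ and $b'\sim b$.
\end{itemize}
\end{defn}

Condition (L2) says that factorizations lift from the quotient. It is the existence half of Conduch\'e's condition on a functor~\cite{Conduche}.

\begin{prop}\label{prop:coarsest}
There is a unique coarsest lossless congruence $\equiv$ on $\TT$. It identifies all parallel morphisms if and only if $G$ is lossless.
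\end{prop}

\begin{proof}
Equality is a lossless congruence. Declare $f\equiv f'$ if there is a chain $f=f_0,f_1,\dots,f_k=f'$ in which each consecutive pair is identified by some lossless congruence. This is a congruence. It satisfies (L1) because conjugacy in $N(H)$ is transitive, and it satisfies (L2) because a factorization can be carried along the chain one step at a time. It contains every lossless congruence.

Now consider the congruence identifying all parallel morphisms. It satisfies (L1) exactly when $G$ is lossless. In that case, given $f$ parallel to $ba\colon K\to H$, we can write $f=x\,ba\,u$ with $x\in N(H)$ and $u\in N(K)$. Then (L2) holds with $b'=xb$ and $a'=au$.
\end{proof}

\begin{defn}
The \emph{conjugacy category} $\CC_G$ is the full subcategory of $\TT/{\equiv}$ on a set of representatives for the conjugacy classes of subgroups.
\end{defn}

Thus $\CC_G$ is a skeleton of $\TT/{\equiv}$, and up to isomorphism it does not depend on the representatives. It has a morphism $[K]\to[H]$ exactly when $[K]\le[H]$ in $\Sub(G)/G$.

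For computations it helps to have an explicit bound on $\equiv$. The following is modelled on the syntactic congruence of automata theory.

\begin{defn}\label{defn:approx}
For $f,f'\colon K\to H$, write $f\approx f'$ if ${}^fA$ and ${}^{f'}A$ are conjugate in $N(B)$ for all $A\le K$ and all $B\ge H$.
\end{defn}

\begin{lemma}\label{lem:approx}
The relation $\approx$ is the coarsest congruence satisfying (L1). In particular, if it satisfies (L2) then it equals $\equiv$.
\end{lemma}

\begin{proof}
Suppose $f\approx f'$. The condition on $bfa$ and $bf'a$ for a pair $(A,B)$ follows from the condition on $f$ and $f'$ for the pair $({}^aA,{}^{b^{-1}}B)$. Hence $\approx$ is a congruence. Taking $(A,B)=(K,H)$ gives (L1). If $\sim$ satisfies (L1) and $f\sim f'$, then composing with the inclusions $A\le K$ and $H\le B$ shows $f\approx f'$.
\end{proof}

\subsection{General results}

Transfer systems on a poset are defined in~\cite[Definition 2.3]{BMO} using maximal lower bounds; see also~\cite{FHP}. We need the corresponding notion for categories.

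A \emph{cone} on a pair of morphisms $\rho\colon x\to y$ and $\sigma\colon z\to y$ is a pair $\alpha\colon w\to x$, $\beta\colon w\to z$ with $\rho\alpha=\sigma\beta$. It is \emph{maximal} if, whenever $(\alpha,\beta)=(\alpha'\gamma,\beta'\gamma)$ for a cone $(\alpha',\beta')$, the morphism $\gamma$ is invertible.

\begin{defn}\label{defn:cat}
Let $\CC$ be a finite category in which every endomorphism is invertible. A \emph{transfer system} on $\CC$ is a subcategory $\RR$ containing all isomorphisms, such that $\beta\in\RR$ whenever $(\alpha,\beta)$ is a maximal cone on a pair $(\rho,\sigma)$ with $\rho\in\RR$.
\end{defn}

For a poset this is the definition of~\cite{BMO}. It is invariant under equivalence, so we may work in $\TT/{\equiv}$ in place of $\CC_G$. There every cone factors through a maximal one: among the cones through which it factors, take one whose source has greatest order.

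Call a set of morphisms \emph{stable} if it is closed under composition with isomorphisms on both sides. Stable sets in $\CC_G$ and in $\TT/{\equiv}$ correspond bijectively, and we identify them.

\begin{lemma}\label{lem:dictionary}
Stable sets correspond bijectively to $G$-relations, by the rule that the class of $f\colon K\to H$ lies in $\mathcal S$ if and only if ${}^fK\mathrel{\mathcal S}H$. Subcategories containing all isomorphisms correspond to reflexive and transitive $G$-relations.
\end{lemma}

\begin{proof}
Given a $G$-relation, the rule is independent of the representative $f$ by (L1), and it defines a stable set. Given a stable set, the inclusions whose classes it contains form a $G$-relation, since conjugate inclusions differ by isomorphisms. These constructions are inverse, because $f$ is an isomorphism $K\to{}^fK$ followed by an inclusion. Containing all isomorphisms corresponds to reflexivity. Closure under composition corresponds to transitivity, as one sees from the chain ${}^{ba}K\le{}^bJ\le H$ attached to $a\colon K\to J$ and $b\colon J\to H$.
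\end{proof}

From now on we use the same letter for a stable set and its $G$-relation.

\begin{lemma}\label{lem:push}
Every $G$-transfer system $\RR$ is a transfer system on $\CC_G$.
\end{lemma}

\begin{proof}
Let $r\colon K\to H$ and $s\colon L\to H$ be morphisms with ${}^rK\rR H$. Let $a\colon M\to K$ and $b\colon M\to L$ represent a maximal cone on their classes. Since $sb\equiv ra$, condition (L2) lets us change $r$ and $a$ within their classes so that $ra=sb$ in $G$.

Put $W={}^rK\cap{}^sL$. The morphisms $r^{-1}\colon W\to K$ and $s^{-1}\colon W\to L$ form a cone, and the given cone factors through it by $sb\colon M\to W$. Maximality forces ${}^{sb}M=W$. Restriction gives $W\rR{}^sL$, and therefore ${}^bM\rR L$.
\end{proof}

\begin{defn}
A transfer system on $\CC_G$ is \emph{liftable} if its $G$-relation is a $G$-transfer system.
\end{defn}

For lossless $G$ this agrees with the terminology of~\cite{BMO}, where the liftable systems are exactly the images of $G$-transfer systems.

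\section{Lifting criteria}\label{sec:criteria}

It remains to recognize the liftable systems. We give one criterion in terms of subgroups and one which is purely numerical.

\subsection{Intersections of conjugates}

The next result extends~\cite[Lemma 3.1]{BMO}. Its proof adapts the induction used there, with (L2) taking the place of losslessness.

\begin{prop}\label{prop:intersect}
A transfer system $\RR$ on $\CC_G$ is liftable if and only if $(K\cap{}^gK)\rR H$ whenever $K\rR H$ and $g\equiv1\colon K\to H$.
\end{prop}

\begin{proof}
Suppose $\RR$ is liftable. For $K$, $H$ and $g$ as in the statement we have $(K\cap{}^gK)\rR{}^gK\rR H$, so the condition holds.

For the converse, we first note that
\[
\sigma\beta\in\RR\quad\text{implies}\quad\beta\in\RR. \tag{$*$}
\]
Indeed, $(\mathrm{id},\beta)$ is a cone on $(\sigma\beta,\sigma)$. It is maximal, since $\mathrm{id}=\alpha'\gamma$ forces the source and target of $\gamma$ to have the same order.

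Assume the condition, let $K\rR H$ and $L\le H$, and put $M=K\cap L$. We prove $M\rR L$ by induction on $|H|+|L|$. We may suppose $M<L$, and so $K<H$. The inclusions of $M$ into $K$ and $L$ form a cone on the inclusions of $K$ and $L$ into $H$. Factor it through a maximal cone $\alpha\colon W\to K$, $\beta\colon W\to L$. Then $\beta\in\RR$.

Suppose $\beta$ is not invertible. The inclusion $M\le L$ factors through $\beta$, so (L2) provides a representative $b$ of $\beta$ with $M\le{}^bW$. The subgroup $L'={}^bW$ satisfies $L'<L$ and $L'\rR L$. Since $K\cap L'=M$, induction gives $M\rR L'$. Hence $M\rR L$.

Suppose $\beta$ is invertible. Then the class of $L\le H$ factors through the class of $K\le H$ by way of $\alpha\beta^{-1}$. By (L2) there is $g\equiv1\colon K\to H$ with $L\le{}^gK$. Our hypothesis gives $(K\cap{}^gK)\rR H$, and $(*)$ gives $(K\cap{}^gK)\rR{}^gK$. As $|{}^gK|<|H|$, induction allows us to restrict this relation to $L$. Since $K\cap{}^gK\cap L=M$, we obtain $M\rR L$.
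\end{proof}

\subsection{A numerical criterion}

To apply Proposition~\ref{prop:intersect} one must still intersect subgroups of $G$. We now replace this by a calculation in the category algebra $\mathbb Q\CC_G$. This algebra has the morphisms as a basis, and a product of two morphisms is their composite if that is defined and zero otherwise.

\begin{defn}
A morphism $\phi\colon K\to H$ of $\CC_G$ is a subset of $\TT(K,H)$. Its \emph{weight} is $z(\phi)=|\phi|/|N(H)|$. For a stable set $\mathcal S$ we put
\[
\zeta_{\mathcal S}=\sum_{\phi\in\mathcal S}z(\phi)\,\phi\in\mathbb Q\CC_G,
\]
and we write $\zeta$ when $\mathcal S$ consists of all morphisms.
\end{defn}

\begin{lemma}\label{lem:count}
Let $\LL$ and $\RR$ be stable sets. Then $\zeta=\zeta_\RR\zeta_\LL$ if and only if for every inclusion $M\le H$ there is exactly one subgroup $K$ with $M\rL K\rR H$.
\end{lemma}

\begin{proof}
Let $\nu(M,H)$ be the number of such $K$. The coefficient of $\phi\colon M\to H$ in $\zeta_\RR\zeta_\LL$ is
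\[
\frac1{|N(H)|}\sum_{f\in\phi}\ \sum_{J}\frac{c(f,J)}{|N(J)|}.
\]
Here $J$ runs over the objects of $\CC_G$, and $c(f,J)$ counts the factorizations $f=ba$ through $J$ in $\TT$ with the class of $a$ in $\LL$ and the class of $b$ in $\RR$.

Such a factorization is determined by $b$, and the condition on $b\in G$ is ${}^fM\rL{}^bJ\rR H$. Each conjugate of $J$ equals ${}^bJ$ for exactly $|N(J)|$ elements $b$. The inner sum is therefore $\nu({}^fM,H)$, which by (L1) is the same for all $f\in\phi$. So the coefficient is $z(\phi)\,\nu({}^fM,H)$. Every inclusion is conjugate to one of the inclusions ${}^fM\le H$, and the result follows.
\end{proof}

For a reflexive and transitive $G$-relation $\RR$, write $M\rF K$ if $M\le K$ and there is no $J$ with $M\le J<K$ and $J\rR K$. By (L2), this relation can be read off from $\CC_G$: a morphism lies in $\RR^\flat$ if and only if it cannot be written as $\rho\alpha$ with $\rho\in\RR$ non-invertible.

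The following lemma combines two known ideas: transfer systems are the right classes of weak factorization systems~\cite{FOOQW}, and unique factorization forces orthogonality~\cite{RW}. We include a direct proof.

\begin{lemma}\label{lem:unique}
Let $\LL$ and $\RR$ be reflexive and transitive $G$-relations. Every inclusion $M\le H$ has exactly one factorization $M\rL K\rR H$ if and only if $\RR$ is a $G$-transfer system and $\LL=\RR^\flat$. Moreover, $\RR^\flat$ is reflexive and transitive whenever $\RR$ is a $G$-transfer system.
\end{lemma}

\begin{proof}
Let $\RR$ be a $G$-transfer system. Suppose $M\rF J\le H$ and $M\le K\rR H$. Then $M\le(K\cap J)\rR J$, and so $J\le K$. This shows that a factorization $M\rF K\rR H$ is unique. One exists, as we may take $K$ minimal subject to $M\le K\rR H$. The same observation gives transitivity: if $M\rF J\rF H$ and $M\le K\rR H$, then $J\le K$ and hence $K=H$. Reflexivity is clear.

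Conversely, assume that factorizations exist and are unique. Let $K\rR H$ and $L\le H$, and put $M=K\cap L$. Choose factorizations
\[
M\rL J\rR L,\qquad J\rL J_1\rR H,\qquad M\rL J_2\rR K.
\]
By transitivity, both $J_1$ and $J_2$ factor $M\le H$. Thus $J\le J_1=J_2\le K$. It follows that $J=M$, so $M\rR L$ and $\RR$ is a $G$-transfer system.

If $M\rF H$, then the factorization of $M\le H$ has middle term $H$, so $M\rL H$. If $M\rL H$ and $M\le K\rR H$, factor $M\le K$ as $M\rL J\rR K$. Both $J$ and $H$ factor $M\le H$, so $J=K=H$. Hence $\LL=\RR^\flat$.
\end{proof}

\begin{theorem}\label{thm:numerical}
A transfer system $\RR$ on $\CC_G$ is liftable if and only if $\zeta=\zeta_\RR\,\zeta_{\RR^\flat}$.
\end{theorem}

\begin{proof}
Necessity follows from Lemmas~\ref{lem:count} and~\ref{lem:unique}. Assume the identity, and let $K\rR H$ and $g\equiv1\colon K\to H$. Then also ${}^gK\rR H$. Put $M=K\cap{}^gK$. Choose $J$ minimal with $M\le J\rR K$, and $J'$ minimal with $M\le J'\rR{}^gK$. Then $M\rF J\rR H$ and $M\rF J'\rR H$. Lemma~\ref{lem:count} gives $J=J'$, so $J=M$ and $M\rR H$. Now apply Proposition~\ref{prop:intersect}.
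\end{proof}

We can now assemble the main theorem.

\begin{corollary}\label{cor:main}
For every finite group $G$ there are bijections between
\begin{enumerate}
\item homotopy classes of $G$-$N_\infty$ operads;
\item liftable transfer systems on $\CC_G$, that is, those with $\zeta=\zeta_\RR\zeta_{\RR^\flat}$;
\item pairs $(\LL,\RR)$ of subcategories of $\CC_G$ containing all isomorphisms, with $\zeta=\zeta_\RR\zeta_\LL$.
\end{enumerate}
The order on operads corresponds to inclusion of the classes $\RR$. Furthermore, $\CC_G=\Sub(G)/G$ if and only if $G$ is lossless.
\end{corollary}

\begin{proof}
Each set is in bijection with the set of $G$-transfer systems. For (1) this is Theorem~\ref{thm:operads}. For (2) use Lemmas~\ref{lem:dictionary} and~\ref{lem:push} with Theorem~\ref{thm:numerical}. For (3) use Lemmas~\ref{lem:dictionary}, \ref{lem:count} and~\ref{lem:unique}. The last claim is Proposition~\ref{prop:coarsest}.
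\end{proof}

The \emph{table of marks} of $G$ is the matrix $m_{KH}=|(G/H)^K|$, indexed by $\Sub(G)/G$. We normalize it by setting $A_{KH}=m_{KH}/m_{HH}$. For a relation $\mathcal S$ on $\Sub(G)/G$, let $A_{\mathcal S}$ be obtained from $A$ by setting the entries outside $\mathcal S$ to zero.

\begin{corollary}
If $G$ is lossless, then homotopy classes of $G$-$N_\infty$ operads correspond to pairs $(\LL,\RR)$ of partial orders refining $\Sub(G)/G$ such that $A=A_\LL A_\RR$. In particular, the poset of $N_\infty$ operads of a lossless group depends only on its table of marks.
\end{corollary}

\begin{proof}
We have $m_{KH}=|\TT(K,H)|/|H|$. The unique morphism $[K]\to[H]$ thus has weight $|\TT(K,H)|/|N(H)|=A_{KH}$, and the identity in Corollary~\ref{cor:main}(3) becomes $A=A_\LL A_\RR$. The order on $\Sub(G)/G$ is given by the non-zero entries of $A$.
\end{proof}

\begin{example}
For $\mathfrak S_3$ we have $A_{e,C_2}=3$, and all other non-zero entries are $1$. Let $\RR$ have non-identity arrows $e\to C_3$ and $C_2\to\mathfrak S_3$. Those of $\RR^\flat$ are $e\to C_2$ and $C_3\to\mathfrak S_3$. The $(e,\mathfrak S_3)$ entry of $A_{\RR^\flat}A_\RR$ is $3$ instead of $1$, so $\RR$ does not lift. This is the non-liftable system found in~\cite{BMO,Rubin2}.
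\end{example}

\begin{remark}
Condition (L1) cannot be weakened. Two proper inclusions generate the same $G$-transfer system only if they are conjugate~\cite[Lemma 2.5]{BS}. Hence, if the rule of Lemma~\ref{lem:dictionary} is well defined on a quotient of $\TT$ for every $G$-transfer system, then the congruence satisfies (L1). On the other hand, the bijection between (1) and (3) used only (L1). It therefore also holds for a skeleton of the explicit category $\TT/{\approx}$, and by Lemma~\ref{lem:approx} this is the smallest quotient of $\TT$ to which all $G$-transfer systems descend. The congruences $\approx$ and $\equiv$ agree in the examples below, but we do not claim that they always do.
\end{remark}

\section{Examples of conjugacy categories}\label{sec:examples}

We now compute $\CC_G$ for some lossy groups, using the following device.

\begin{lemma}\label{lem:compute}
Suppose that subgroups $X_H\le N(H)$ are given for all $H\le G$, and that:
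\begin{enumerate}
\item two subgroups of $H$ are conjugate in $X_H$ if and only if they are conjugate in $N(B)$ for every $B\ge H$;
\item if $K<J<H$, and $u\in N(K)$ sends each subgroup of $K$ to an $X_H$-conjugate, then $u\in X_K\cup X_J\cup X_H$.
\end{enumerate}
Then the morphisms $K\to H$ of $\CC_G$ are the distinct maps $\Sub(K)\to\Sub(H)/X_H$ induced by elements of $\TT(K,H)$.
\end{lemma}

\begin{proof}
By (1), $f\approx f'$ exactly when $f$ and $f'$ induce the same map. By Lemma~\ref{lem:approx} it suffices to verify (L2) for $\approx$. This is immediate if either factor is invertible. After conjugating, we may therefore assume that the factors are inclusions $K<J<H$ and that $f\approx1\colon K\to H$.

Write $f=xu$ with $x\in X_H$ and $u\in N(K)$. Then (2) applies to $u$. If $u\in X_H$, take $(b',a')=(f,1)$. If $u\in X_J$ or $u\in X_K$, then $u\approx1\colon K\to J$, and we take $(b',a')=(x,u)$.
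\end{proof}

\begin{example}
Let $G=\mathfrak S_4$, with normal four-group $V$. Put $X_V=V$, and $X_H=N(H)$ for $H\ne V$. Condition (1) holds for $V$, since each of its subgroups of order two is the center of a $D_4$ containing $V$. It holds for a non-normal four-group $H$, since $N(H)\le N(B)$ for all $B\ge H$. For any other $H$, subgroups of $H$ that are conjugate in $N(H)$ are conjugate in $H$. Condition (2) holds because $K=V$ forces $H=G$. Counting the induced maps gives Figure~\ref{fig:s4}.
\end{example}

\subsection{Special linear groups over prime fields}

Let $G=\SL_2(\FF_p)$ with $p\ge7$. The smaller primes give lossless groups~\cite[Example 2.34]{BMO}. Let $n\ge4$ be whichever of $(p\pm1)/2$ is even. We use the following parts of Dickson's classification; see~\cite[\S II.8]{Huppert} and~\cite[Chapter 3, \S6]{Suzuki}.
\begin{itemize}
\item[(D1)] A proper subgroup of $G$ either has cyclic Sylow subgroups, or is isomorphic to $\BT$, $\BO$, $\BI$, or $\Dic_d$ for an even divisor $d$ of $n$. In particular, every $\BO$ is maximal and self-normalizing.
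\item[(D2)] The subgroups $C$ of order $4$ are cyclic and conjugate, and $N(C)\cong\Dic_n$. The cyclic subgroup $T$ of index two in $N(C)$ contains $C$, and every subgroup of $T$ of order greater than two has normalizer $N(C)$.
\item[(D3)] The normalizer of a $Q_8$ is $\BO$ if $4\mid n$, and is $\BT$ otherwise.
\end{itemize}

Call a group \emph{plain} if it has cyclic Sylow subgroups or is $\BT$ or $\BI$. In a plain group, subgroups of equal order are conjugate. In $\BO$, isomorphic subgroups are conjugate except for two classes of $C_4$ and two classes of $Q_8$. One $Q_8$ is normal. Each of the others meets it in a $C_4$ and has normalizer of order $16$ in $\BO$.

If $H\cong\Dic_d$ with $d\ge4$ even, then $H$ has a unique cyclic subgroup of index two. We call the subgroup of order $4$ inside it the \emph{axis} of $H$. It is characteristic in $H$. The next argument is that of~\cite[Proposition 2.23]{BMO}.

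\begin{lemma}\label{lem:axis}
Let $H\cong\Dic_d$, with $d\ge4$ even, have axis $C$. If $A\le H$ is non-Abelian, $g\in N(C)$ and ${}^gA\le H$, then $g\in N(H)$. In particular, $N(A)\le N(H)$ if $A\cong\Dic_e$ with $e\ge4$ even.
\end{lemma}

\begin{proof}
With $T$ as in (D2) we have $H=A(H\cap T)$, and $H\cap T$ is normal in $N(C)$. So ${}^gH={}^gA\,(H\cap T)\le H$. In the last case $A$ also has axis $C$, and so $N(A)\le N(C)$.
\end{proof}

\begin{theorem}\label{thm:sl2}
Let $G=\SL_2(\FF_p)$ with $p\ge7$. Put $X_H=H$ if $H\cong Q_8$ or $Q_{16}$, and $X_H=N(H)$ otherwise. The morphisms $K\to H$ of $\CC_G$ are the maps $\Sub(K)\to\Sub(H)/X_H$ induced by conjugation. There are at most six of them. There is at most one unless $K$ is $C_4$, $Q_8$ or $Q_{16}$ and $H$ is $\BO$ or $\Dic_d$ with $d$ even.
\end{theorem}

\begin{proof}
We first check Lemma~\ref{lem:compute}(1). If $H$ is plain, $\BO$ or $G$, then both conditions amount to conjugacy in $H$. If $H\cong\Dic_d$ with $d\ge6$ even, then $H$ contains $Q_8$ and an element of order at least $12$. By (D1), every $B\ge H$ is then dicyclic or equal to $G$, so $N(H)\le N(B)$ by Lemma~\ref{lem:axis}.

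For $H\cong Q_8$ or $Q_{16}$, we must show that the groups $N(B)$ separate the $H$-classes of subgroups. If $H\cong Q_8$, each subgroup $C$ of order $4$ is characteristic in $B=N(C)\ge H$, which suffices. If $H\cong Q_{16}$, let $Q$ and $Q^*$ be its two subgroups isomorphic to $Q_8$. The $H$-class of a subgroup is determined by its order and by which of $Q$ and $Q^*$ contain it. The group $B=N(Q)\cong\BO$ contains $H$ and is self-normalizing, so conjugation by $N(B)$ preserves containment in $Q$. The same applies to $Q^*$.

Next we check Lemma~\ref{lem:compute}(2). We may assume that $H\ne G$ and that $K\cong Q_8$ or $Q_{16}$. If $K\cong Q_{16}$, then $K<J<H$ forces $H\cong\Dic_d$ with $d>4$, and $u\in N(K)\le N(H)=X_H$. If $K\cong Q_8$, there are three cases.
\begin{itemize}
\item $H\cong\Dic_d$ with $d>4$. The axis of $H$ lies in $K$ and is fixed by $X_H$, so $u$ normalizes it. Lemma~\ref{lem:axis} gives $u\in X_H$.
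\item $H\cong\BO$. If $K$ is normal in $H$, then $u\in N(K)=H$. Otherwise let $C$ be the intersection of $K$ with the normal $Q_8$ of $H$. It is not $H$-conjugate to any other subgroup of $K$, so $u\in N(K)\cap N(C)$. This group has order $16$ by (D3), and so equals its subgroup $N_H(K)$. Hence $u\in H$.
\item $H\cong\BI$. Then $J\cong\BT$ has index at most two in $N(K)$, so $u\in N(J)=X_J$.
\end{itemize}

It remains to count. If $H$ is plain or $G$, there is at most one induced map. So let $H$ be $\BO$ or $\Dic_d$ with $d$ even.

We claim that if $K\not\cong C_4,Q_8$, then any two conjugates $A$ and ${}^gA$ of $K$ in $H$ are $X_H$-conjugate. This is clear for $\BO$, $Q_8$ and $Q_{16}$. Let $d\ge6$, let $C$ be the axis of $H$, and take $T$ as in (D2). If $A$ is cyclic, both subgroups lie in $T$ and are equal. Otherwise $A\cong\Dic_e$ with $e\ge3$, and $g$ normalizes $A\cap T={}^gA\cap T$. Then $g\in N(C)$ by (D2), and $g\in N(H)$ by Lemma~\ref{lem:axis}. This proves the claim.

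The morphisms whose image is $X_H$-conjugate to a given $A\le H$ number at most $|N(A):X_A|$, and also at most $|N(A):N_H(A)|$. By the claim, there is at most one morphism if $K\not\cong C_4,Q_8,Q_{16}$. There are at most two if $K\cong Q_{16}$, because $N(A)$ is then computed in a dicyclic group. For $K\cong C_4$ there are at most three, as $H$ has at most three classes of $C_4$. Finally, let $K\cong Q_8$, so that $|N(A):A|\le6$. The group $H$ has at most two classes of $Q_8$, and when it has two, each member satisfies $N_H(A)>A$. The total is therefore at most six.
\end{proof}

\begin{example}
Let $p=13$, so that $n=6$. Then $\CC_G$ is obtained from the poset $\Sub(G)/G$, drawn in~\cite[\S5]{BMO}, by tripling the four arrows
\[
[C_4]\to[Q_8],\qquad [Q_8]\to[Q_8],\qquad [C_4]\to[\Dic_6],\qquad [Q_8]\to[\Dic_6].
\]
\end{example}

\subsection{Split transfer systems}

Corollary~\ref{cor:main} and Theorem~\ref{thm:sl2} describe the $N_\infty$ operads of $\SL_2(\FF_p)$ with no congruence condition on $p$. For $p\equiv\pm3\bmod8$, a different encoding is proposed in~\cite[\S5]{BMO}, which we now recall.

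Fix $D=N(C)\cong\Dic_n$ as in (D2). A lossless group is \emph{universally lossless} if its isomorphic subgroups are conjugate. There are three posets:
\begin{itemize}
\item $D_G$ is $\Sub(D)/D$ with a new top element $[G]$;
\item $U_G\subseteq\Sub(G)/G$ consists of $[G]$ and the classes of subgroups of universally lossless maximal subgroups;
\item $I_G\subseteq D_G$ is the preimage of $U_G$.
\end{itemize}
Omitting the word ``maximal'' would not affect what follows. A \emph{split transfer system} is a triple $(\RR_D,\RR_I,\RR_U)$ of transfer systems on $D_G$, $I_G$ and $U_G$ with two properties. First, either all or none of the classes of $C_4$ in $D_G$ are related to $[G]$. Second, the images of $\RR_I$ in $D_G$ and $U_G$ are the restrictions of $\RR_D$ and $\RR_U$ to the images of $I_G$.

A $G$-transfer system $\RR$ induces a relation on each poset: $x$ is related to $y$ if $K\rR H$ for some inclusion representing $x\le y$. (The formula for $\RR_D$ in~\cite{BMO} mentions only subgroups of $D$. We include the relations with target $[G]$, since the reconstruction given there uses them.) That reconstruction tests an inclusion $K\le H$ in $\RR_U$ if both classes lie in $U_G$. Otherwise it conjugates the inclusion so that it represents a relation of $D_G$, and tests it in $\RR_D$. The following is~\cite[Conjecture 5.2]{BMO}, together with the case $p=11$ excluded there.

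\begin{theorem}
Let $p>5$ and $p\equiv\pm3\bmod8$. For every $\SL_2(\FF_p)$-transfer system $\RR$, the triple $(\RR_D,\RR_I,\RR_U)$ is a split transfer system, and the reconstruction returns $\RR$.
\end{theorem}

\begin{proof}
Each of the three posets is the set of orbits of a group $\Gamma$ on an intersection-closed set of subgroups, where $\Gamma=D$ for $D_G$ and $I_G$, and $\Gamma=G$ for $U_G$. We claim that $\Gamma$ is transitive on the inclusions representing any given $x\le y$. This is clear if $y=[G]$. For $D_G$ and $I_G$ it holds because dicyclic groups are lossless~\cite[Corollary 2.25]{BMO}. For $U_G$, suppose $K,{}^gK\le H\le L$ with $L$ universally lossless. Then $K$ and ${}^gK$ are conjugate in $L$, and hence in $N_L(H)$. The claim follows. Consequently $x$ is related to $y$ if and only if \emph{every} representing inclusion lies in $\RR$.

Chains in the posets lift to chains of subgroups, so the three relations are partial orders. Suppose that $x$ is related to $y$, that $z\le y$, and that $w$ is a maximal lower bound of $x$ and $z$. Lift the chains $w\le x\le y$ and $w\le z\le y$. By the claim, we may give the lifts the same endpoints, say $M\le K\le H$ and $M\le L\le H$. Maximality gives $M=K\cap L$, and so $M\rR L$. Thus all three relations are transfer systems.

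The first compatibility property holds because all subgroups of order $4$ are conjugate in $G$. For the second, $\RR_I$ is the restriction of $\RR_D$ by definition. Any $x\le y$ in $U_G$ between elements of the image of $I_G$ is represented by an inclusion of members of $\Sub(D)\cup\{G\}$. Both $\RR_I$ and $\RR_U$ record whether that inclusion lies in $\RR$, which gives the property for $U_G$.

Finally, plain groups are universally lossless. For $\BT$ and $\BI$ see~\cite[Example 2.34]{BMO}; in the remaining case every subgroup is again plain. By (D1) and (D2), each maximal subgroup of $G$ is plain or conjugate to $D$. The reconstruction therefore applies to every inclusion, and by the first paragraph it returns $\RR$.
\end{proof}

\section{Examples and counterexamples of lossless groups}\label{sec:lossless}

We finish by asking how often $\CC_G$ is a poset. Throughout we use that quotients of lossless groups are lossless~\cite[Lemma 2.15]{BMO}.

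\subsection{Non-solvable groups}

We need the odd order theorem~\cite{FT} and two further classical results.
\begin{itemize}
\item Glauberman's $Z^*$-theorem~\cite{Glauberman}: suppose $G$ has no non-trivial normal subgroup of odd order. Then an involution of a Sylow $2$-subgroup $P$ is central in $G$ or is conjugate to another element of $P$.
\item The Gorenstein--Walter theorem~\cite{GoW}, in a special case: a simple group whose Sylow $2$-subgroups are four-groups is $\PSL_2(\FF_q)$ for an odd prime power $q\ge5$.
\end{itemize}
Part (2) of the next lemma generalizes the lossy example $C_2\times A_4$ of~\cite{BMO}.

\begin{lemma}\label{lem:local}
Let $G$ be lossless.
\begin{enumerate}
\item If an involution $t$ commutes with ${}^gt$, then $C(t)=C({}^gt)$ and $g$ normalizes $\gen{t,{}^gt}$.
\item Let $A\le G$ be a four-group and let $u\notin A$ be an involution centralizing $A$. Then no element of $C(u)$ permutes the three involutions of $A$ cyclically.
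\item Every perfect subgroup of $G$ centralizes every Abelian normal subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Losslessness for the subgroup $C(t)$ gives $x\in N(C(t))$ with ${}^xt={}^gt$, so $C({}^gt)=C(t)$. Losslessness for $H=\gen{t,{}^gt}$ gives $g\in N(H)C(t)$, and we have just seen that $C(t)$ centralizes $H$.

(2) Suppose $m\in C(u)$ permutes the involutions $z_1,z_2,z_3$ of $A$ cyclically. By (1) with $t=uz_1$, it normalizes $\{1,uz_1,uz_2,z_3\}$. But it sends $uz_2$ to $uz_3$.

(3) Let $V$ be Abelian and normal, and let $K\le V$ be cyclic. Any $H\ge N(K)$ contains $V$, and hence all conjugates of $K$. Therefore
\[
G=\TT(K,H)=N(H)N(K)=N(H).
\]
So $N(K)$ is normal, and every subgroup of $G/N(K)$ is normal. By Dedekind's theorem this quotient is solvable. A perfect subgroup thus lies in $N(K)$, and it centralizes $K$ because $\operatorname{Aut}(K)$ is Abelian.
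\end{proof}

\begin{prop}\label{prop:a5}
A non-trivial lossless group $G$ with no non-trivial solvable normal subgroup is isomorphic to $A_5$.
\end{prop}

\begin{proof}
Let $z$ be an involution in the center of a Sylow $2$-subgroup $P$. By the odd order theorem and the $Z^*$-theorem, $z$ exists and has a conjugate $z'\ne z$ in $P$. Put $A=\gen{z,z'}$. Lemma~\ref{lem:local}(1) gives $C(A)=C(z)\ge P$, so $N(A)/C(A)$ has odd order. By the same lemma, any element carrying $z$ to $z'$ normalizes $A$. Such an element must therefore permute the involutions of $A$ cyclically.

Suppose $A<P$, and choose $A<H\le P$ with $|H|=8$. Then $H$ is Abelian. Losslessness provides $m\in N(H)$ with ${}^mz=z'$. The squares of $H$ form an $m$-invariant subgroup of $A$ of order at most two, so $H$ is elementary Abelian. Replace $m$ by its $3$-part, which acts on $A$ in the same way. It then fixes one of the four elements of $H\smallsetminus A$, contradicting Lemma~\ref{lem:local}(2). Hence $P=A$.

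Every non-Abelian simple group has order divisible by $4$. The socle of $G$ is therefore a single simple group $S\ge P$, and $G\le\operatorname{Aut}(S)$. By Gorenstein--Walter, $S\cong\PSL_2(\FF_q)$ with $q\ge5$ odd. The group $C_S(z)$ is dihedral of order $q\pm1$, and its center contains $A$. It thus has order $4$, and $q=5$. Since $8\nmid|G|$, we conclude that $G\cong A_5$.
\end{proof}

\begin{lemma}\label{lem:factor}
If $O$ is solvable and $A_5\times O$ is lossless, then $\gcd(|O|,6)=1$ and $5\nmid|O'|$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:local}(2), applied to the four-group $V\le A_4\le A_5$, shows that $|O|$ is odd. In particular, an element of $O$ acts trivially on any section of order $3$ or $5$ that it normalizes.

Suppose $c\in O$ has order $3$, and take $a\in A_4$ of order $3$. The subgroups $\gen{(a,c)}$ and $\gen{(a^{-1},c)}$ of $H=A_4\times\gen c$ are conjugate in $A_5\times O$, and have different images in $H/V$. But $N(H)=A_4\times C_O(c)$ acts trivially on $H/V$. This contradiction shows $3\nmid|O|$.

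Now let $a\in A_5$ have order $5$. We claim that no quotient $\bar O$ of $O$ has conjugate $5$-elements $v,w$ admitting a homomorphism
\[
\theta\colon Y=\gen{v,w}\to\gen a,\qquad \theta(v)=a,\quad\theta(w)=a^{-1}.
\]
Otherwise the graph $H=\{(\theta(y),y)\mid y\in Y\}$ contains the conjugate subgroups $\gen{(a,v)}$ and $\gen{(a^{-1},w)}$ of the lossless group $A_5\times\bar O$. Some $(x,o)$ normalizing $H$ carries the first to the second, so ${}^ov=w^k$ for some $k$. The element $o$ normalizes $Y$ and $\ker\theta$, and so acts trivially on $Y/\ker\theta$. Thus $a=\theta({}^ov)=a^{-k}$, and $k\equiv-1\bmod5$. Since $w$ is conjugate to $w^k$, some element of $\bar O$ inverts $\gen w/\gen{w^5}$. This is impossible, and the claim follows.

Distinct conjugate elements of an elementary Abelian $5$-subgroup of $\bar O$ generate different subgroups, so they would admit such a $\theta$. Hence all $5$-chief factors of $O$ are central. It follows that $O$ has a normal $5$-complement~\cite[VI.5.4]{Huppert}, and so its Sylow $5$-subgroup is a quotient of $O$.

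If that Sylow subgroup were non-Abelian, it would have a quotient $P$ with $|P'|=5$. A non-Abelian group of odd order has a non-normal cyclic subgroup, so $P$ would contain conjugate elements $v$ and $w=vc$ with $c\in P'\smallsetminus\gen v$. Then $Y=\gen v\times\gen c$, and $\theta(v)=a$, $\theta(c)=a^{-2}$ contradicts the claim. The Sylow $5$-subgroup is therefore Abelian, and $O'$ lies in the normal $5$-complement.
\end{proof}

\begin{theorem}
A non-solvable group is lossless if and only if it is isomorphic to $E\times O$, where $E$ is $A_5$ or $\SL_2(\FF_5)$, and $O$ is a lossless group with $\gcd(|O|,6)=1$ and $5\nmid|O'|$.
\end{theorem}

\begin{proof}
Let $G$ be lossless and non-solvable. Let $R$ be its largest solvable normal subgroup and $E$ the last term of its derived series. Proposition~\ref{prop:a5} gives $G/R\cong A_5$, so $G=ER$.

By Lemma~\ref{lem:local}(3), applied in quotients of $G$, the perfect group $E$ centralizes each factor $R^{(i)}/R^{(i+1)}$ of the derived series of $R$. If $[R,E]\le R^{(i)}$, then $[R,E,E]\le R^{(i+1)}$, and the three subgroups lemma gives $[E,R]=[E,E,R]\le R^{(i+1)}$. Hence $[E,R]=1$. So $Z=E\cap R$ is central, and $E$ is a perfect central extension of $A_5$. That is, $E\cong A_5$ or $\SL_2(\FF_5)$. Now $G/Z\cong A_5\times R/Z$, and Lemma~\ref{lem:factor} applies to $R/Z$. As $|Z|\le2$ and $|R/Z|$ is odd, $R=Z\times O$ with $O\cong R/Z$. Thus $G=E\times O$, and $O$ is lossless as a quotient of $G$.

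Conversely, let $G=E\times O$ be as stated. The group $\SL_2(\FF_5)$ is lossless, and hence so is $E$. For $H\le G$, write $H_1\le E$ and $H_2\le O$ for the projections. By Goursat's lemma, either $H=H_1\times H_2$, or
\[
H=\{(s,t)\in H_1\times H_2\mid\alpha(s)=\beta(t)\}
\]
for surjections $\alpha$ and $\beta$ onto $C_5$. In the second case we call $H$ \emph{twisted}; then $H_1$ is cyclic of order $5$ or $10$. In both cases $1\times N_O(H_2)$ normalizes $H$. Indeed, $[N_O(H_2),H_2]\le H_2\cap O'$ has order prime to $5$, so $\beta$ kills it.

Let $K\le H$ and $g=(x,y)\in\TT(K,H)$. We must show $g\in N(H)N(K)$. Since $O$ is lossless, $y\in N_O(H_2)N_O(K_2)$. By the previous paragraph we may therefore assume $y=1$. If neither $K$ nor $H$ is twisted, losslessness of $E$ finishes the proof.

Suppose only $K$ is twisted, and let $S\le K_1$ have order $5$. If $H_1=E$, then $g\in N(H)$. Otherwise $S$ is the only Sylow $5$-subgroup of $H_1$, so $N_E(S)$ contains both $H_1$ and $x$. As $N_E(S)/S$ is cyclic, $x$ normalizes $H_1$, and again $g\in N(H)$.

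Suppose $H$ is twisted. Since $H_1$ is cyclic, $x$ normalizes $K_1$. If $K$ is not twisted, this gives $g\in N(K)$. If $K$ is twisted, then $K_1$ contains the subgroup $S\le H_1$ of order $5$, on which $\alpha$ is injective. For $(s,t)\in K$, both $(s,t)$ and $({}^xs,t)$ lie in $H$, so $\alpha({}^xs)=\alpha(s)$. Thus $x$ centralizes $S$, and hence all of $K_1$. Again $g\in N(K)$.
\end{proof}

\subsection{Subgroups of lossless groups}

Our last example confirms the expectation in~\cite[Remark 2.16]{BMO} that losslessness is not inherited by normal subgroups.

\begin{prop}
Let $C_3$ act irreducibly on $V_1=\FF_2^2$ and on $V_2=\FF_5^2$. The group $G=(V_1\rtimes C_3)\times(V_2\rtimes C_3)$ of order $900$ is lossless, and has a lossy normal subgroup of index $3$.
\end{prop}

\begin{proof}
Write $G=V\rtimes Q$ with $V=V_1\times V_2$ and $Q=C_3\times C_3$. Let $K,K^*\le H$ be conjugate in $G$. By Sylow's theorem we may assume $H=(U_1\times U_2)Q_0$, with $U_i\le V_i$ and $Q_0\le Q$. After conjugating $K$ and $K^*$ within $H$, we may also assume that $Q_0$ contains a Sylow $3$-subgroup of each. These two Sylow subgroups coincide, since $G/V$ is Abelian. Thus
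\[
K=(W_1\times W_2)Q_1,\qquad K^*=(W_1^*\times W_2^*)Q_1,
\]
where $W_i^*={}^{q_i}W_i$ for some $q=(q_1,q_2)\in Q$. If $U_i\ne V_i$, then $U_i$ is cyclic, so $W_i=W_i^*$ and we may take $q_i=1$. With this choice, $q$ normalizes $H$ and carries $K$ to $K^*$. Hence $G$ is lossless.

Let $L=V\rtimes\Delta$, where $\Delta\le Q$ is the diagonal. This subgroup is normal of index $3$. Take $H=V_1\times\ell$ for a line $\ell\le V_2$. Since $\Delta$ fixes no line of $V_2$, the normalizer $N_L(H)=V$ is Abelian. The three subgroups of order two in $H$ are therefore conjugate in $L$ but not in $N_L(H)$.
\end{proof}

\end{document}
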